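\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{rem}{\par\medskip\noindent{\it Remark.}\ }{\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\1}{\mathbf 1}

\title{Phase transition and power law spectrum of Gaussian multiplicative chaos for symmetric isotropic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We represent the matrix valued multiplicative chaos of Chevillard, Rhodes and Vargas as an average of scalar chaos measures over the sphere. We deduce that it is nondegenerate exactly when $\gamma^2<2d$, and we prove the power law spectrum they conjectured, logarithmic correction included. We also determine the tail of the total mass and construct the critical measure.
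\end{abstract}

\section{Introduction}

Kahane's Gaussian multiplicative chaos \cite{Kah} is the renormalized exponential of a Gaussian field on $\R^d$ whose covariance behaves like $\gamma^2\ln\frac1{|x-y|}$. The scalar theory is well understood. The measure is nondegenerate if and only if $\gamma^2<2d$, it does not depend on the cut-off \cite{Ber,Sha}, and its positive moments are finite below the order $2d/\gamma^2$. At $\gamma^2=2d$, a further renormalization produces a critical measure \cite{DRSV,JS,Lac}. We refer to \cite{RV14,BP} for accounts of the subject.

Random models of turbulent velocity fields \cite{CheRob,PGC} involve the exponential of a log-correlated field of symmetric $N\times N$ matrices. Chevillard, Rhodes and Vargas \cite{CRV} constructed the corresponding matrix valued measure $M$ for $\gamma^2<d$, by a second moment computation. They found an equivalent of $\E\tr M(B(0,\ell))^q$ as $\ell\to0$ for $q=2$, and its exponent for integer $q$. They predicted a phase transition at $\gamma^2=2d$, and conjectured that for all $q\in\,]0,2d/\gamma^2[$ the scalar power law is corrected by a factor $(\ln\frac1\ell)^{(q-1)(1-N)/2}$. Baverez \cite{Bav} recently built a non-Gaussian matrix valued chaos, also in its $L^2$ phase, and observed that no matrix model was available in the whole $L^1$ phase.

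The purpose of this work is to prove both predictions of \cite{CRV}. The starting point is that, for a unit vector $v$, the field $\langle v,X(x)v\rangle$ is an ordinary log-correlated field, with a scalar chaos $\mu_v$. We show that $M$ is the average of the measures $N\,v\,{}^tv\,\mu_v$. The conjecture then follows in the whole subcritical phase, with an explicit constant. The logarithmic correction also appears in the tail of the total mass. As a result, the moment of order exactly $2d/\gamma^2$, which is always infinite in the scalar theory, may be finite. Finally we treat the critical case, where $\mu_v$ has infinite mean after renormalization and the average over $v$ needs a separate estimate.

Several ideas are borrowed. The scaling argument makes rigorous the heuristic in the appendix of \cite{CRV}. Integrating scalar martingales over directions, below a logarithmically growing barrier, has a precedent for multidimensional branching Brownian motion in Stasi\'nski, Berestycki and Mallein \cite{SBM}; see also \cite{Mal}. The truncated moment computation follows the pattern of \cite{AS,DRSV}. The tail is obtained by adapting Goldie's implicit renewal method \cite{Gol}, applied to scalar chaos by Barral and Jin \cite{BJ}. Our comparison lemma is a variant of Kahane's interpolation, as used in \cite{JS,Won}.

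Section \ref{sec:frame} contains the framework and the results, and Section \ref{sec:proofs} the proofs. Reference kernels and auxiliary estimates are collected in the appendix.

\medskip
Notations: $S$ is the unit sphere of $\R^N$, $dv$ is the uniform probability on $S$, and $\Pi_v=v\,{}^tv$. A symmetric matrix $X$ has eigenvalues $\lambda_1\geq\dots\geq\lambda_N$ and operator norm $\|X\|$, and we write $X_v=\langle v,Xv\rangle$. The Lebesgue measure of $A$ is $|A|$. The constant $C$ may change from line to line.

\section{Framework and main results}\label{sec:frame}

As in \cite{CRV}, we fix a kernel of positive type on $\R^d$ of the form
\begin{equation}\label{kernel}
K(x)=\gamma^2\ln_+\frac L{|x|}+g(x),
\end{equation}
where $\gamma,L>0$ and $g$ is bounded and continuous. Let $Z$ be a centered Gaussian distribution with covariance $K(x-y)$. A cut-off is a family $(Z^\epsilon)$ of continuous stationary centered Gaussian fields, jointly Gaussian with $Z$, whose covariances satisfy
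\begin{equation}\label{H1}
K_\epsilon(x)=\gamma^2\ln\frac1{|x|+\epsilon}+O(1)
\end{equation}
uniformly for small $\epsilon$ and bounded $x$. We set $\sigma_\epsilon^2=K_\epsilon(0)$ and $\mu^\epsilon(dx)=e^{Z^\epsilon(x)-\sigma_\epsilon^2/2}dx$.

When $\gamma^2<2d$, we also require that $\mu^\epsilon(A)\to\mu(A)$ in $L^1$ for bounded Borel sets $A$, where $\mu$ is the scalar chaos of $Z$. This holds for mollifications and for Kahane's martingale cut-offs \cite{Kah,Ber,Sha}, in particular for the examples of \cite{CRV}. We use the following classical facts \cite{RV14,BP}: $\E\mu(A)=|A|$, almost surely $\mu$ charges every nonempty open set, and the convergence holds in $L^r$ for
$$1\leq r<q_c:=2d/\gamma^2.$$

Fix $N\geq2$ and $c\in\,]-1,\frac1{N-1}]$, and put
$$n=N-1,\qquad b=1+c,\qquad \kappa=\Gamma(N/2)/\Gamma(1/2).$$
The form $\rho(A,B)=b\tr(AB)-c\tr A\tr B$ is nonnegative on symmetric matrices. Hence $\rho(A,B)=\sum_a\tr(E_aA)\tr(E_aB)$ for a finite family of symmetric matrices $E_a$. With independent copies $(Z_a,(Z_a^\epsilon)_\epsilon)$ of the scalar fields, we set
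$$X=\sum_aZ_aE_a,\qquad X^\epsilon=\sum_aZ_a^\epsilon E_a .$$
This is the isotropic field of \cite{CRV}. Its diagonal entries have covariance $(b\delta_{ij}-c)K_\epsilon$, and its off-diagonal entries are independent with covariance $\frac b2K_\epsilon$. The object of study is
$$M^\epsilon(dx)=\frac1{c_\epsilon}e^{X^\epsilon(x)}dx,\qquad\text{where }\ \E\, e^{X^\epsilon(x)}=c_\epsilon I_N .$$

For $v,w\in S$ we have
\begin{equation}\label{cov}
\E[X^\epsilon_v(x)X_w^\epsilon(y)]=\rho(v,w)K_\epsilon(x-y),\qquad \rho(v,w):=b\langle v,w\rangle^2-c\in[-1,1].
\end{equation}
Since $\rho(v,v)=1$, each $(X_v,(X_v^\epsilon)_\epsilon)$ is a copy of $(Z,(Z^\epsilon)_\epsilon)$. We denote by $\mu_v^\epsilon$ and $\mu_v$ the corresponding copies of $\mu^\epsilon$ and $\mu$. Defining $\mu_v$ along a fixed subsequence on which $\mu^\epsilon$ converges almost surely makes it jointly measurable in $v$ and the randomness.

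\begin{theorem}\label{thm:phase}
\begin{enumerate}
\item[(i)] Let $\gamma^2<2d$. For every bounded Borel set $A$, $M^\epsilon(A)$ converges in $L^1$ to
\begin{equation}\label{rep}
M(A)=N\int_S\Pi_v\,\mu_v(A)\,dv ,
\end{equation}
and $\E M(A)=|A|I_N$. Suppose that $A$ has nonempty interior. Then $M(A)$ is almost surely positive definite. For $q\geq1$, the convergence holds in $L^q$ if and only if $M(A)\in L^q$, and this happens if and only if
\begin{equation}\label{range}
q<q_c,\qquad\text{or}\qquad q=q_c\ \text{ and }\ (q_c-1)(N-1)>2 .
\end{equation}
\item[(ii)] Let $\gamma^2\geq2d$. Then $M^\epsilon(A)\to0$ in probability for every bounded Borel set $A$.
\item[(iii)] Let $\gamma^2=2d$, and suppose that the scalar measures $\sigma_\epsilon\mu^\epsilon$ converge vaguely in probability to a random Radon measure $\mu'$. Let $\mu_v'$ be the copy of $\mu'$ built from $X_v$. Then $M'=N\int_S\Pi_v\,\mu_v'\,dv$ is almost surely locally finite, and for all $\varphi\in C_c(\R^d)$ and $0<q<1$,
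$$\E\|\sigma_\epsilon M^\epsilon(\varphi)-M'(\varphi)\|^q\underset{\epsilon\to0}{\longrightarrow}0 .$$
\end{enumerate}
\end{theorem}

\begin{rem}
The assumption in (iii) concerns the scalar theory only. It is known for the martingale cut-offs of star-scale invariant kernels \cite{DRSV}, and for mollifications when $K(x)+\gamma^2\ln|x|$ is regular enough \cite{JS,JSW,Lac}. In these cases $\mu'$ has full support, so that $M'(A)$ is almost surely positive definite for every nonempty bounded open set $A$. For $\gamma^2>2d$, we do not identify a renormalization leading to a nonzero limit.
\end{rem}

The next two theorems compare $M$ with the scalar chaos through the single function
$$\Theta_q(s)=N^q\,q^{n(2-q)/2}\Big(\frac{\kappa}{(bs)^{n/2}}\Big)^{q-1}.$$

\begin{theorem}\label{thm:spec}
Let $\gamma^2<2d$ and $0<q<q_c$, and set $\zeta(q)=(d+\frac{\gamma^2}2)q-\frac{\gamma^2}2q^2$. Then $\ell^{-\zeta(q)}\E[\mu(B(0,\ell))^q]$ has a limit $a_q\in\,]0,\infty[$ as $\ell\to0$, and
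$$\E\big[\tr\big(M(B(0,\ell))^q\big)\big]\underset{\ell\to0}{\sim}a_q\,\Theta_q(\gamma^2)\;\ell^{\zeta(q)}\Big(\ln\frac1\ell\Big)^{\frac{(q-1)(1-N)}2}.$$
\end{theorem}

This is the conjecture of \cite{CRV}, stated there for $\gamma^2<d$. For $q=2$ one has $a_2=L^{\gamma^2}e^{g(0)}\iint_{B(0,1)^2}|x-y|^{-\gamma^2}dxdy$, which gives back their second moment equivalent.

\begin{theorem}\label{thm:tail}
Let $\gamma^2<2d$. There is $a_*\in\,]0,\infty[$ such that, for every bounded Borel set $A$ with $|A|>0$ and $|\partial A|=0$, as $t\to\infty$,
$$\P(\mu(A)>t)\sim \frac{a_*|A|}{t^{q_c}},\qquad \P(\tr M(A)>t)\sim\frac{a_*|A|}{t^{q_c}}\;\Theta_{q_c}\Big(\frac{2\ln t}{q_c-1}\Big).$$
\end{theorem}

\begin{rem}
The scalar equivalent is due to \cite{BJ,RV19,Won}, under additional assumptions on the kernel. The matrix tail is smaller by a factor of order $(\ln t)^{-(q_c-1)(N-1)/2}$, which explains \eqref{range}. For instance, the $L^2$ convergence of \cite{CRV} extends to the endpoint $\gamma^2=d$ if and only if $N\geq4$.
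\end{rem}

\section{Proofs}\label{sec:proofs}

We write
$$\nu^\epsilon=\int_S\mu_v^\epsilon\,dv,\qquad \widetilde M^\epsilon=N\int_S\Pi_v\,\mu^\epsilon_v\,dv,$$
and, when $\gamma^2<2d$, $\nu=\int_S\mu_v\,dv$ and $\nu_\pi=\int_S\mu_v\,\pi(dv)$ for a probability $\pi$ on $S$. The measure \eqref{rep} satisfies $\tr M=N\nu$.

Let $G=\sum_aG_aE_a$ with independent standard normal variables $G_a$, and let $\Omega_s=\sqrt s\,G$. Then $X^\epsilon(x)$ has the law of $\Omega_{\sigma_\epsilon^2}$. By the Cameron--Martin formula, weighting by $e^{q(\Omega_s)_v-q^2s/2}$ shifts $\Omega_s$ by $qsH_v$, where
$$H_v=b\,\Pi_v-cI_N .$$

\subsection{The spherical integral and the renormalization}

For a symmetric matrix $X$, define
$$h(X)=\int_Se^{X_v}dv,\qquad \pi_X(dv)=\frac{e^{X_v}}{h(X)}\,dv .$$
We fix $u\in S$. We say that $X$ escapes in the direction $u$, at speed $t$, if $t\to\infty$ and $X/t\to H_u$.

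\begin{lemma}\label{lem:laplace}
For every symmetric matrix $X$,
\begin{equation}\label{hbound}
C^{-1}(1+\|X\|)^{-n/2}\leq e^{-\lambda_1}h(X)\leq C(1+\lambda_1-\lambda_2)^{-n/2}.
\end{equation}
If $X$ escapes in the direction $u$ at speed $t$, then
$$h(X)\sim\kappa\, e^{\lambda_1}(bt)^{-n/2},\qquad e^{-\lambda_1}e^X\to\Pi_u,\qquad \pi_X\to\tfrac12(\delta_u+\delta_{-u})\ \text{weakly}.$$
\end{lemma}

\begin{proof}
In an eigenbasis of $X$, parametrize each hemisphere by $y=(v_2,\dots,v_N)$. The area of $S$ is $2\pi^{N/2}/\Gamma(N/2)$, so
$$e^{-\lambda_1}h(X)=\frac{\kappa}{\pi^{n/2}}\int_{|y|<1}e^{-\sum_{j\geq2}(\lambda_1-\lambda_j)y_j^2}\frac{dy}{\sqrt{1-|y|^2}} .$$
Restricting to $|y|<(1+\|X\|)^{-1/2}$ gives the lower bound. Replacing every gap by $\lambda_1-\lambda_2$ gives the upper bound. If $X$ escapes, every gap $\lambda_1-\lambda_j$ is equivalent to $bt$, and the top eigenprojector tends to $\Pi_u$. For each $\delta>0$, the region $|y|>\delta$ contributes an exponentially small amount, and what remains is a Gaussian integral.
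\end{proof}

Let $\mathcal J$ be the finite set of matrices $\pm\frac12(e_i\,{}^te_j+e_j\,{}^te_i)$. For $s\geq1$ we have $(1+\|X\|/s)^{n/2}\leq C\sum_{J\in\mathcal J}e^{\tr(XJ)/s}$. Thus \eqref{hbound} yields
\begin{equation}\label{dom}
e^{\lambda_1(X)}\leq Cs^{n/2}\sum_{J\in\mathcal J}\int_Se^{\tr (X(\Pi_v+J/s))}dv,\qquad s\geq1 .
\end{equation}

For $q>0$, set
$$\Omega_s'=\Omega_s+qsH_u,\qquad r(X)=\frac{h(X)^q}{h(qX)},\qquad\beta_q=\frac{n(q-1)}2,\qquad r_q=N^{-q}\Theta_q(1).$$

\begin{lemma}\label{lem:tilt}
If $\Phi\geq0$ is measurable and invariant under orthogonal conjugation, then
\begin{equation}\label{tilt}
\E[h(\Omega_s)^q\Phi(\Omega_s)]=e^{q^2s/2}\,\E[r(\Omega_s')\Phi(\Omega_s')].
\end{equation}
For each value of $G$, $s^{\beta_q}r(\Omega'_s)\to r_q$ as $s\to\infty$. For all $s\geq0$,
\begin{equation}\label{rbound}
r(\Omega_s')\leq C(1+\|G\|)^C(1+s)^{-\beta_q}.
\end{equation}
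\end{lemma}

\begin{proof}
Write $h(\Omega_s)^q=r(\Omega_s)\int_Se^{q(\Omega_s)_v}dv$ and apply the Cameron--Martin formula for each $v$. By isotropy the result does not depend on $v$, which gives \eqref{tilt}. The matrix $\Omega_s'$ escapes at speed $qs$, so
$$r(\Omega_s')\sim\kappa^{q-1}(bqs)^{-nq/2}(bq^2s)^{n/2}=r_qs^{-\beta_q}.$$
Finally $1+\|\Omega_s'\|\leq C(1+s)(1+\|G\|)$, and the top gap $\lambda_1-\lambda_2$ of $\Omega_s'$ is at least $bqs-2\sqrt s\|G\|$. Hence $1+s\leq C(1+\lambda_1-\lambda_2)(1+\|G\|^2)$, and \eqref{rbound} follows from \eqref{hbound}.
\end{proof}

Let $\bar c(s)=\frac1N\E\tr e^{\Omega_s}$, so that $c_\epsilon=\bar c(\sigma_\epsilon^2)$. Apply \eqref{tilt} with $q=1$ and $\Phi(X)=\tr e^X/h(X)$. Lemma \ref{lem:laplace} and dominated convergence give the equivalent found in \cite{CRV}:
\begin{equation}\label{ceps}
\bar c(s)\underset{s\to\infty}{\sim}\frac{(bs)^{n/2}e^{s/2}}{N\kappa}.
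\end{equation}

\subsection{Reduction to scalar chaos}

The next lemma holds for every $\gamma$.

\begin{lemma}\label{lem:red}
Let $\eta>0$ and let $A$ be a bounded Borel set. For small $\epsilon$, there is a random variable $\mathcal R_\epsilon\geq0$ with $\E\mathcal R_\epsilon\leq C e^{-\sigma_\epsilon^2/C}$, where $C=C(\eta,A)$, such that for all measurable $\varphi$ with $|\varphi|\leq\1_A$,
$$\|M^\epsilon(\varphi)-\widetilde M^\epsilon(\varphi)\|\leq\eta\,\nu^\epsilon(A)+\mathcal R_\epsilon .$$
\end{lemma}

\begin{proof}
Put $s=\sigma_\epsilon^2$ and $R_s(X)=e^{s/2}e^X/(\bar c(s)h(X))$. We have the identity
$$M^\epsilon(dx)-\widetilde M^\epsilon(dx)=\int_S\big(R_s(X^\epsilon(x))-N\Pi_v\big)\,\mu_v^\epsilon(dx)\,dv .$$
By Lemma \ref{lem:laplace}, \eqref{ceps} and rotation invariance, there is $\delta>0$ such that $\|R_s(X)-N\Pi_v\|\leq\eta$ whenever $s$ is large and $\|X/s-H_v\|\leq\delta$. Moreover $\|R_s(X)\|\leq C(1+\|X\|/s)^{n/2}$ by \eqref{hbound}. We can therefore take
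$$\mathcal R_\epsilon=C\int_S\int_A\big(1+\|X^\epsilon(x)\|/s\big)^{n/2}\1_{\{\|X^\epsilon(x)/s-H_v\|>\delta\}}\,\mu_v^\epsilon(dx)\,dv .$$
By the Cameron--Martin formula, $\E\mathcal R_\epsilon\leq C|A|\,\E[(1+\|G\|)^{n/2};\|G\|>\delta\sqrt s]$, which is exponentially small in $s$.
\end{proof}

Let $\gamma^2<2d$ and define $M$ by \eqref{rep}. Since $\E\nu^\epsilon(A)=|A|$, Lemma \ref{lem:red} shows that $M^\epsilon(A)-\widetilde M^\epsilon(A)\to0$ in $L^1$. By Minkowski's inequality,
\begin{equation}\label{Lr}
\E\|\widetilde M^\epsilon(A)-M(A)\|^r\leq N^r\,\E|\mu^\epsilon(A)-\mu(A)|^r\to0,\qquad1\leq r<q_c .
\end{equation}
This proves the $L^1$ convergence in Theorem \ref{thm:phase}(i). The formula for $\E M(A)$ follows from $N\int_S\Pi_v\,dv=I_N$. If $A$ has nonempty interior, then almost surely $\mu_v(A)>0$ for almost every $v$, so $M(A)$ is positive definite. The statement on $L^q$ is proved in Section \ref{sec:Lq}.

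We record two properties. The law of $(\mu_v)_{v\in S}$ is invariant under orthogonal transformations of $S$. Also, for $1\leq r<q_c$,
\begin{equation}\label{cont}
v\mapsto\mu_v(A)\ \text{ is even and continuous from $S$ to $L^r$},
\end{equation}
because it is the uniform limit of the continuous maps $v\mapsto\mu_v^\epsilon(A)$.

\subsection{Computation of the structure functions}\label{sec:spec}

Let $K^0$ be the kernel of Appendix \ref{app:ker}, which equals $\gamma^2\ln(L_0/|x|)$ for $|x|\leq3\sqrt d$. Objects built from it carry a superscript $0$. For $\ell\leq1$, on a neighborhood of the unit ball or of the unit cube, the field $X^0(\ell\,\cdot)$ has the same covariance as $X^0+\Omega_s$, where $s=\gamma^2\ln\frac1\ell$ and $\Omega_s$ is independent of $X^0$. Mollifying and passing to the limit, we get
\begin{equation}\label{scaling}
\mu_v^0(\ell A)\,dv\overset{law}{=}\ell^de^{-s/2}h(\Omega_s)\,\mu_v^0(A)\,\pi_{\Omega_s}(dv),
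\end{equation}
jointly for subsets $A$ of the ball or of the cube.

Replacing $K$ by $K(\Lambda\,\cdot)$ turns $\mu_v(A)$ into $\Lambda^{-d}\mu_v(\Lambda A)$, and does not affect the validity of Theorems \ref{thm:spec} and \ref{thm:tail}. In their proofs we choose $\Lambda=Le^{g(0)/\gamma^2}/L_0$, so that we may assume
\begin{equation}\label{delta}
\delta(\ell):=\sup_{0<|x|\leq3\sqrt d\,\ell}|K(x)-K^0(x)|\underset{\ell\to0}{\longrightarrow}0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Write $B_\ell=B(0,\ell)$, and let $f(M)$ be either $(\tr M)^q$ or $(\tr M^2)^{q/2}$. Apply Lemma \ref{lem:comp}(a) to the fields $X$ and $X^0$, regularized with the same compactly supported mollifier, and remove the mollifier by \eqref{Lr}. This gives
$$e^{-C\delta(\ell)}\leq\frac{\E f(M(B_\ell))}{\E f(M^0(B_\ell))}\leq e^{C\delta(\ell)} .$$
By \eqref{scaling},
$$\E f(M^0(B_\ell))=N^q\ell^{dq}e^{-qs/2}\,\E[h(\Omega_s)^q\Phi(\Omega_s)],\qquad\Phi(X)=\E f\Big(\int_S\Pi_v\,\mu^0_v(B_1)\,\pi_X(dv)\Big).$$
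The function $\Phi$ is invariant under conjugation, and it is bounded by Jensen's inequality. Suppose that $X$ escapes in the direction $u$. By Lemma \ref{lem:laplace} and \eqref{cont}, the integral inside $f$ converges to $\Pi_u\,\mu^0_u(B_1)$ in $L^{\max(q,1)}$. Since $f(\Pi_u)=1$, $\Phi(X)$ tends to $a_q:=\E[\mu^0(B_1)^q]$. Lemma \ref{lem:tilt} and dominated convergence now give, for both choices of $f$,
\begin{equation}\label{equiv}
\E f(M(B_\ell))\sim a_q\,\ell^{dq}e^{(q^2-q)s/2}\,N^qr_q\,s^{-\beta_q}=a_q\,\ell^{\zeta(q)}\,\Theta_q\Big(\gamma^2\ln\frac1\ell\Big).
\end{equation}
In the scalar case, the same comparison and scaling give $\E[\mu(B_\ell)^q]\sim a_q\ell^{\zeta(q)}$.

It remains to pass to $\tr (M^q)$. Let $\P_\ell$ be the probability with density proportional to $(\tr M(B_\ell))^q$, and let $\vartheta=M(B_\ell)/\tr M(B_\ell)$. The two cases of \eqref{equiv} show that $\E_\ell[(\tr\vartheta^2)^{q/2}]\to1$. Since $\tr\vartheta^2\leq\lambda_1(\vartheta)\leq1=\tr\vartheta$, the spectrum of $\vartheta$ converges to $(1,0,\dots,0)$ in $\P_\ell$-probability. As $\tr\vartheta^q\leq N$, we get $\E_\ell[\tr\vartheta^q]\to1$. Hence $\E\tr(M(B_\ell)^q)$ also satisfies \eqref{equiv}.
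\end{proof}

\subsection{Tail of the total mass}

In this subsection $q=q_c$ and $\beta=\beta_q$. Cubes are half-open with sides parallel to the axes. We study
$$f_t(A)=\E(\nu(A)-t)_+=\int_t^\infty\P(\nu(A)>y)\,dy .$$

\subsubsection{Approximate additivity}

Fix $0<\alpha<\min(\frac1{2d},\frac{q-1}2)$ and put $\eta=\alpha/2$. The two numbers $a=q-\alpha\pm\eta$ belong to $]1,q[$.

\begin{lemma}\label{lem:joint}
For these two values of $a$, and for disjoint cubes $Q,Q'$,
$$\sup_\pi\E[\nu_\pi(Q)^a\nu_\pi(Q')^\alpha]<\infty,$$
where $\pi$ ranges over the probabilities on $S$.
\end{lemma}

\begin{proof}
Some face of $Q$ lies in a hyperplane separating $Q$ from $Q'$. Let $\ell$ be the side of $Q$. For $j\geq0$, let $Q^{(j)}$ be the slab of points of $Q$ at distance between $2^{-j-1}\ell$ and $2^{-j}\ell$ from this face. The cube $Q$ is tiled by $2^{j+1}$ translates of $Q^{(j)}$. Jensen's inequality, stationarity and the superadditivity of $x\mapsto x^a$ give
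$$\E[\nu_\pi(Q^{(j)})^a]\leq\E[\mu(Q^{(j)})^a]\leq2^{-j-1}\E[\mu(Q)^a].$$
Also $\E[\nu_\pi(Q')^\alpha]\leq|Q'|^\alpha$. Between $Q^{(j)}$ and $Q'$, the covariance \eqref{cov} of the mollified field is at most $\gamma^2j\ln2+C$ in absolute value, for small $\epsilon$. Lemma \ref{lem:comp}(c) and Fatou's lemma yield
$$\E[\nu_\pi(Q^{(j)})^a\nu_\pi(Q')^\alpha]\leq C2^{-j(1-a\alpha\gamma^2)} .$$
Since $a\alpha\gamma^2<2d\alpha<1$, we can sum over $j$ by Minkowski's inequality in $L^a(\nu_\pi(Q')^\alpha d\P)$.
\end{proof}

For $x_1,\dots,x_k\geq0$, set $D_t(x)=(\sum_ix_i-t)_+-\sum_i(x_i-t)_+$. If $x_1$ is the largest entry, then
$$0\leq D_1(x)\leq\1_{\{x_1>1/k\}}\sum_{i\geq2}\min(x_i,1)\leq k^ax_1^a\sum_{i\geq2}x_i^\alpha .$$
Since $D_t(x)=tD_1(x/t)$, Lemma \ref{lem:joint} shows that for given disjoint cubes $Q_1,\dots,Q_k$, and for all $t>0$,
\begin{equation}\label{Dbound}
\sup_\pi\E D_t\big(\nu_\pi(Q_1),\dots,\nu_\pi(Q_k)\big)\leq C\min(t^{1-q-\eta},t^{1-q+\eta}).
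\end{equation}
In particular, if $A$ is a disjoint union of $k$ translates of a cube $Q$,
\begin{equation}\label{add}
f_t(A)=kf_t(Q)+O(t^{1-q-\eta}),\qquad t\to\infty .
\end{equation}

\subsubsection{The exactly scaling kernel}

Here $K=K^0$, and we drop the superscript. Let $Q_1,\dots,Q_{2^d}$ be the dyadic children of $Q_0=[0,1[^d$. Define
$$\psi(X,w)=e^{-qw}\,\E D_1\big((e^w\nu_{\pi_X}(Q_i))_i\big),\qquad\psi_\infty(w)=e^{-qw}\,\E D_1\big((e^w\mu(Q_i))_i\big).$$
The function $\psi$ is invariant under conjugation of $X$, and $0\leq\psi(X,w)\leq Ce^{-\eta|w|}$ by \eqref{Dbound}. Since $D_1$ is Lipschitz, \eqref{cont} shows that $\psi(X,w)\to\psi_\infty(w)$ when $X$ escapes in the direction $u$. Moreover $D_1(x)>0$ as soon as $\sum_ix_i>1$ and two entries are positive. Therefore
$$C_0:=\frac{2}{(q-1)\gamma^2\ln2}\int_\R\psi_\infty(w)\,dw\in\,]0,\infty[ .$$
We set
$$\Xi(t)=C_0\,r_q\,t^{1-q}\Big(\frac{2\ln t}{q-1}\Big)^{-\beta},$$
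and we prove that $f_t(Q)\sim|Q|\,\Xi(t)$ for dyadic cubes $Q$.

For $\ell\leq1$, repeated subdivision gives
\begin{equation}\label{tele}
f_t(\ell Q_0)=\sum_{j\geq0}2^{jd}\,\E D_t\big((\nu(2^{-j}\ell Q_i))_i\big).
\end{equation}
Indeed, for $1<p<q$, the remainder after $j$ steps is
$$2^{jd}f_t(2^{-j}\ell Q_0)\leq t^{1-p}\,2^{jd}\,\E[\mu(2^{-j}\ell Q_0)^p]\leq Ct^{1-p}\,2^{j(d-\zeta(p))},$$
and $\zeta(p)>d$.

Write $\ell=e^{-s/\gamma^2}$, so that $\ell^{-d}=e^{qs/2}$. Multiply \eqref{tele} by $\ell^{-d}$ and integrate over $s\in[0,\gamma^2\ln2]$. Using \eqref{scaling} and then \eqref{tilt}, we obtain, with $\tau=\ln t$,
\begin{align}
\int_0^{\gamma^2\ln2}\ell^{-d}f_t(\ell Q_0)\,ds
&=\int_0^\infty e^{qs/2}\,\E D_t\Big(\big(e^{-(q+1)s/2}h(\Omega_s)\,\nu_{\pi_{\Omega_s}}(Q_i)\big)_i\Big)ds\notag\\
&=t^{1-q}\,\E\int_0^\infty r(\Omega_s')\,\psi\big(\Omega_s',z(s)-\tau\big)\,ds,\label{renewal}
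\end{align}
where $z(s)=\ln h(\Omega_s')-(q+1)s/2$.

We evaluate the last integral for a fixed value of $G$, and write $\bar G=1+\|G\|^2$. We have $|z(s)|\leq C_1(s+\bar G)$ and
$$z'(s)=\int_S\Big(\frac{G_v}{2\sqrt s}+q\rho(u,v)\Big)\pi_{\Omega_s'}(dv)-\frac{q+1}2 .$$
By Lemma \ref{lem:laplace}, $z'(s)\to\frac{q-1}2$ as $s\to\infty$, and there is a deterministic $C_2$ such that $z'(s)\geq\frac{q-1}4$ for $s\geq C_2\bar G$. We multiply the integral by $\tau^\beta$ and split it at $s_1=\max(C_2\bar G,\tau/(4C_1))$.

For $s\leq s_1$ we have $\tau-z(s)\geq\frac34\tau-C\bar G$. Hence $e^{-\eta|z(s)-\tau|}\leq C_k(\bar G/\tau)^k$ for every $k$. By \eqref{rbound}, this part contributes at most $C\bar G^C/\tau$.

For $s\geq s_1$ we use the variable $w=z(s)-\tau$. By \eqref{rbound}, the new integrand is at most $C\bar G^Ce^{-\eta|w|}$. As $\tau\to\infty$, the lower limit of integration tends to $-\infty$, and $s/\tau\to\frac2{q-1}$ for each fixed $w$. So the integrand converges to $r_q(\frac{q-1}2)^\beta\frac2{q-1}\psi_\infty(w)$.

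Dominated convergence in $(G,w)$ shows that \eqref{renewal} is equivalent to $(\gamma^2\ln2)\,\Xi(t)$. To remove the average over $\ell$, approximate $\ell Q_0$ from inside and outside by unions of dyadic cubes of side $2^{-j}$. By \eqref{add}, for fixed $j\geq1$ and uniformly in $\ell\in[\frac12,1]$,
$$(\ell-2^{-j})^df_t(Q_0)-o(\Xi(t))\leq f_t(\ell Q_0)\leq(\ell+2^{-j})^df_t(Q_0)+o(\Xi(t)).$$
Letting $t\to\infty$ and then $j\to\infty$ gives $f_t(Q_0)\sim\Xi(t)$. Another application of \eqref{add} gives $f_t(Q)\sim|Q|\,\Xi(t)$ for every dyadic cube $Q$.

\subsubsection{General kernels and proof of Theorem \ref{thm:tail}}

Now let $K$ satisfy \eqref{delta}, and let $Q$ be a dyadic cube of side $\ell$. Let $\xi$ be lognormal, with mean $1$ and $\operatorname{Var}\ln\xi=\delta(\ell)$. Apply Kahane's inequality \eqref{kahane} in both directions to mollified fields, with the convex Lipschitz function $(\cdot-t)_+$. In the limit,
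\begin{equation}\label{sandwich}
f_t(Q)\leq\E[\xi f^0_{t/\xi}(Q)],\qquad f_t^0(Q)\leq\E[\xi f_{t/\xi}(Q)].
\end{equation}
Let $l_-$ and $l_+$ be the lower and upper limits of $f_t(Q)/(|Q|\,\Xi(t))$ as $t\to\infty$.

For all $y>0$ we have $f_y^0(Q)\leq C(1+y)^{1-q}(\ln(2+y))^{-\beta}$. Hence $\xi f_{t/\xi}^0(Q)/\Xi(t)\leq C(1+\xi)^{q+1}$ for large $t$, and dominated convergence gives $l_+\leq\E[\xi^q]$. In particular the same domination holds for $f$.

Fix $\theta>0$. In the second inequality of \eqref{sandwich}, bound $\xi f_{t/\xi}(Q)$ by $e^\theta f_{te^{-\theta}}(Q)$ on the event $\{\xi\leq e^\theta\}$. Taking $te^{-\theta}$ along a sequence that realizes $l_-$, we get
$$1\leq e^{q\theta}l_-+l_+\,\E[\xi^q;\xi>e^\theta].$$
Letting $\ell\to0$ and then $\theta\to0$, we see that $l_-$ and $l_+$ both tend to $1$ as $\ell\to0$.

If $|\partial A|=0$, we approximate $A$ from inside and outside by unions of small dyadic cubes and use \eqref{add}. This gives $f_t(A)\sim|A|\,\Xi(t)$. The monotone density theorem \cite[Section 1.7]{BGT} yields
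$$\P(\nu(A)>t)\sim(q-1)\,|A|\,\Xi(t)/t .$$
The whole argument applies to the scalar chaos, with $\Omega_s$ a real normal variable and $h=\exp$. In that case $r=1$, $\beta=0$ and $\psi=\psi_\infty$, so that $\P(\mu(A)>t)\sim(q-1)C_0|A|t^{-q}$. Since $\tr M=N\nu$, Theorem \ref{thm:tail} follows with $a_*=(q-1)C_0$.\qed

\subsection{Convergence in $L^q$}\label{sec:Lq}

We complete the proof of Theorem \ref{thm:phase}(i). A bounded set $A$ with nonempty interior lies between two cubes. By Theorem \ref{thm:tail}, $M(A)\in L^q$ if and only if \eqref{range} holds, and this is of course necessary for convergence in $L^q$. Assuming \eqref{range}, it suffices to show that the variables $(\tr M^\epsilon(A))^q$ are uniformly integrable.

Let $X^{*,T}$ be the star-scale invariant martingale of Appendix \ref{app:ker}, with $T=\lceil\ln\frac1\epsilon\rceil$. Put $s=\sigma_\epsilon^2$ and, for $J\in\mathcal J$,
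$$Y_J(x,v)=\tr\big(X^\epsilon(x)(\Pi_v+J/s)\big).$$
Since $|K_\epsilon|\leq s$, the covariance of $Y_J$ is $\rho(v,w)K_\epsilon(x-y)+O(1)$. By \eqref{H1}, it differs from that of $X_v^{*,T}(x)$ by $O(1)$ on $A\times S$. By \eqref{dom} and \eqref{ceps},
$$\tr M^\epsilon(A)\leq\frac C{|\mathcal J|}\sum_{J\in\mathcal J}\int_S\int_Ae^{Y_J(x,v)-\frac12\E[Y_J(x,v)^2]}dx\,dv .$$
We apply the convex increasing function $(\cdot-R)_+^q$. We use convexity for the average over $J$, then \eqref{kahane}, and finally the fact that $\nu^{*,T}(A)$ is a conditional expectation of its limit $\nu^*(A)$. This gives
$$\E(\tr M^\epsilon(A)-R)_+^q\leq\E(C\xi\,\nu^*(A)-R)_+^q,$$
where $\xi$ is an independent lognormal variable whose law does not depend on $\epsilon$. By Theorem \ref{thm:tail} for the kernel $K^*$, we have $\nu^*(A)\in L^q$. So the right-hand side tends to $0$ as $R\to\infty$.\qed

\subsection{The critical case}

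At criticality $\sigma_\epsilon\mu_v^\epsilon(A)$ is not bounded in $L^1(\P)$, so its convergence for each $v$ cannot be integrated directly. The following estimate shows that, with high probability, the mass does not concentrate on a small set of directions. It uses only \eqref{H1}.

\begin{proposition}\label{prop:crit}
Let $\gamma^2=2d$. There is $p>1$ such that, for every bounded Borel set $A$ and $0<q<1$,
$$\limsup_{\epsilon\to0}\E\Big[\Big(\int_S\big(\sigma_\epsilon\mu_v^\epsilon(A)\big)^pdv\Big)^{q/p}\Big]<\infty .$$
\end{proposition}

By subadditivity we may take for $A$ a ball of diameter $1$. By Lemma \ref{lem:comp}(b), we may replace $X^\epsilon$ by $X^{*,T}$ with $T=\lceil\ln\frac1\epsilon\rceil$, and $\sigma_\epsilon$ by $\sqrt T$. We drop the star, and we write $(\mathcal F_j)$ for the natural filtration at integer times. For $R\geq1$, set
$$m=\frac n2+2,\qquad\phi_j=R+m\ln(1+j),\qquad\theta=\frac1{8m},\qquad p=1+\theta .$$

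\subsubsection{A barrier for all directions}

We claim that
\begin{equation}\label{barrier}
\P\big(\exists j\geq0,\ \exists x\in A:\ \lambda_1(X^j(x))>2dj+\phi_j\big)\leq Ce^{-R}.
\end{equation}
First, for $a\geq 0$ in a bounded set,
$$\E\sup_{x\in A}e^{aZ^j(x)}\leq Ce^{dj+a^2dj}.$$
To see this, cover $A$ by $Ce^{dj}$ balls of radius $e^{-j}$. On a ball with center $x_0$, weight by $e^{aZ^j(x_0)-a^2dj}$. This gives the field $Z^j(x)-Z^j(x_0)$ a nonpositive mean. By \eqref{incr} and the inequalities of Dudley and Borell, its supremum over the ball has exponential moments bounded uniformly in $j$.

Now use \eqref{dom} with $s=1+j$. The field $\tr(X^j(\Pi_v+J/s))$ has the law of $aZ^j$ with $a^2=1+O(1/s)$. Therefore
$$\E\sup_{x\in A}e^{\lambda_1(X^j(x))}\leq C(1+j)^{n/2}e^{2dj}.$$
Markov's inequality and a sum over $j$ prove \eqref{barrier}.

\subsubsection{A moment of the truncated scalar mass}

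Set
$$\bar Z_j(x)=Z^j(x)-2dj,\qquad u_j(x)=\phi_j-\bar Z_j(x),\qquad \mathcal E_j(x)=\{u_i(x)\geq0\text{ for all }i\leq j\},$$
and
$$U=\sqrt T\int_Ae^{\bar Z_T(x)+dT}\1_{\mathcal E_T(x)}\,dx .$$
We claim that, uniformly in $T$,
\begin{equation}\label{trunc}
\E[U^p]\leq CRe^{\theta R}.
\end{equation}
Let $\P_x$ be the probability with density $e^{\bar Z_T(x)+dT}$. Under $\P_x$, the sequence $(\bar Z_j(x))_{j\leq T}$ is a centered Gaussian random walk, and
$$\E[U^p]=\sqrt T\int_A\E_x[\1_{\mathcal E_T(x)}U^\theta]\,dx .$$
Fix $x$ and write $U=\sum_{j=1}^TU_j$. For $j<T$, $U_j$ is the contribution of the points $y$ with $e^{-j}<|y-x|\leq e^{1-j}$, and $U_T$ is that of $|y-x|\leq e^{1-T}$. Then $U^\theta\leq\sum_jU_j^\theta$. Put $\tau_j=T/(1+T-j)$.

Let $\mathcal G_j$ be generated by $\mathcal F_j$ and the whole walk at $x$. For $j<T$, the increments after time $j$ on the $j$-th annulus are independent of $\mathcal G_j$, and they have the same law under $\P_x$ as under $\P$. Note that $\phi_{j+i}\leq\phi_j+m\ln(1+i)$. The Cameron--Martin formula at $y$ and Lemma \ref{lem:ballot} give
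\begin{align*}
\E_x[U_j\mid\mathcal G_j]&\leq C\sqrt{\tau_j}\,e^{\phi_j+dj}\int_{|y-x|\leq e^{1-j}}e^{-u_j(y)}(1+u_j(y))^2\1_{\{u_j(y)\geq0\}}\,dy\\
&\leq C\sqrt{\tau_j}\,e^{\phi_j}e^{-u_j(x)/2}\,W_j,
\end{align*}
where
$$W_j=e^{dj}\int_{|y-x|\leq e^{1-j}}e^{(\bar Z_j(y)-\bar Z_j(x))/2}dy .$$
For $j=T$ this bound is immediate. Under $\P_x$, the exponent in $W_j$ has nonpositive mean, and its variance is bounded by \eqref{incr}. So every positive moment of $W_j$ is bounded uniformly in $j$ and $T$.

We now apply, in this order, Jensen's inequality given $\mathcal G_j$, Lemma \ref{lem:ballot} for the walk at $x$ after time $j$, and H\"older's inequality with exponents $6/5$ and $6$:
\begin{align*}
\sqrt T\,\E_x[\1_{\mathcal E_T(x)}U_j^\theta]
&\leq C\tau_j^{(1+\theta)/2}e^{\theta\phi_j}\,\E_x\big[\1_{\mathcal E_j(x)}(1+u_j(x))^2e^{-\theta u_j(x)/2}W_j^\theta\big]\\
&\leq C\tau_j^{(1+\theta)/2}e^{\theta\phi_j}\,\Big(\E_x\big[\1_{\mathcal E_j(x)}e^{-\theta u_j(x)/2}\big]\Big)^{5/6}.
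\end{align*}
On $\mathcal E_j(x)$ the walk stays below $\phi_j$ up to time $j$. By \eqref{ballot}, the last expectation is at most $C\phi_jj^{-3/2}$. Since $e^{\theta\phi_j}=e^{\theta R}(1+j)^{1/8}$, we arrive at
$$\E[U^p]\leq CRe^{\theta R}\sum_{j=1}^T\tau_j^{(1+\theta)/2}\,j^{-9/8}\ln(2+j).$$
The terms $j\leq T/2$ have a bounded sum, because $\tau_j\leq2$. Since $\theta<1$, the remaining terms add up to $O(T^{-1/8}\ln(2+T))$. This proves \eqref{trunc}.

\subsubsection{Proof of Proposition \ref{prop:crit} and of Theorem \ref{thm:phase}(ii),(iii)}

We have $X_v^j(x)\leq\lambda_1(X^j(x))$ for every $v$. Outside the event in \eqref{barrier}, $\sqrt T\mu_v^T(A)$ therefore coincides, for all $v$ at once, with the copy of $U$ built from $X_v$. For $t\geq e$, taking $R=\ln t$ in \eqref{barrier} and \eqref{trunc}, we get
$$\P\Big(\int_S\big(\sqrt T\mu_v^T(A)\big)^pdv>t^p\Big)\leq Ce^{-R}+Ct^{-p}Re^{\theta R}\leq\frac{C\ln t}t .$$
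This proves the proposition.\qed

\medskip
{\it Proof of (ii).} If $\gamma^2=2d$, the proposition gives $\E[\nu^\epsilon(A)^{1/2}]\leq C\sigma_\epsilon^{-1/2}$. If $\gamma^2>2d$, then $X^\epsilon$ has the law of the sum of two independent fields distributed as $\sqrt{2d/\gamma^2}\,X^\epsilon$ and $\sqrt{1-2d/\gamma^2}\,X^\epsilon$. The first one is critical. Conditioning on it and using Jensen's inequality gives the same bound. In both cases $\nu^\epsilon(A)\to0$ in probability, hence $\widetilde M^\epsilon(A)\to0$, and Lemma \ref{lem:red} concludes.\qed

\medskip
{\it Proof of (iii).} We may assume $|\varphi|\leq\1_A$ with $A$ bounded. By Fatou's lemma, the $L^p(S)$ norm of $v\mapsto\mu_v'(|\varphi|)$ has finite moments of all orders $q<1$. In particular $M'$ is locally finite. Let
$$\Delta_\epsilon(v)=|\sigma_\epsilon\mu_v^\epsilon(\varphi)-\mu_v'(\varphi)|.$$
Its law does not depend on $v$, and it tends to $0$ in probability. For every $\Lambda>0$,
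$$\int_S\Delta_\epsilon\,dv\leq\int_S\min(\Delta_\epsilon,\Lambda)\,dv+\Lambda^{1-p}\int_S\Delta_\epsilon^p\,dv .$$
The first term tends to $0$ in $L^1$, and the last integral is tight by Proposition \ref{prop:crit}. Hence $\int_S\Delta_\epsilon\,dv\to0$ in probability. Its moments of every order $q<1$ are bounded, so they tend to $0$. Thus $\E\|\sigma_\epsilon\widetilde M^\epsilon(\varphi)-M'(\varphi)\|^q\to0$. Finally, by Lemma \ref{lem:red} and Proposition \ref{prop:crit},
$$\E\|\sigma_\epsilon(M^\epsilon-\widetilde M^\epsilon)(\varphi)\|^q\leq\eta^q\,\E[(\sigma_\epsilon\nu^\epsilon(A))^q]+(\sigma_\epsilon\E\mathcal R_\epsilon)^q\leq C\eta^q+o(1),$$
and $\eta$ is arbitrary.\qed

\appendix
\section{Appendix}

\subsection{Two reference kernels}\label{app:ker}

The exactly scaling kernel is that of \cite{RV10}:
$$K^0(x)=\gamma^2\int\ln_+\frac{3\sqrt d}{|\langle x,e\rangle|}\,de,$$
where $de$ is the uniform probability on the unit sphere of $\R^d$. It is of positive type and of the form \eqref{kernel}. It equals $\gamma^2\ln(L_0/|x|)$ for $|x|\leq3\sqrt d$, for some $L_0>0$.

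For the second kernel, let $k\geq0$ be a smooth radial function of positive type, supported in $B(0,1)$, with $k(0)=1$. Let $Z^{*,T}$ be the centered Gaussian field with
$$\E[Z^{*,T}(x)Z^{*,T'}(y)]=\gamma^2\int_0^{\min(T,T')}k(e^r(x-y))\,dr .$$
It has independent increments in $T$. The increments after time $j$ at points more than $e^{-j}$ apart are independent. Since $1-k(x)\leq C|x|^2$,
\begin{equation}\label{incr}
\E[(Z^{*,j}(x)-Z^{*,j}(y))^2]\leq Ce^{2j}|x-y|^2 .
\end{equation}
With $\epsilon=e^{-T}$, this is a martingale cut-off of the kernel $K^*(x)=\gamma^2\int_0^\infty k(e^rx)\,dr$, which is of the form \eqref{kernel}. The matrix field $X^{*,T}$ is built from it as in Section \ref{sec:frame}.

\subsection{Gaussian comparison}

Let $Y,Y'$ be continuous centered Gaussian fields on $\R^d\times S$. Let $A$ be a bounded Borel set and $\pi$ a probability on $S$. We put
$$\mathfrak m(dx,dv)=e^{Y(x,v)-\frac12\E[Y(x,v)^2]}\,dx\,\pi(dv),$$
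and define $\mathfrak m'$ from $Y'$ in the same way. Suppose that $\operatorname{Cov}Y\leq\operatorname{Cov}Y'+\delta$ on $A\times S$. Kahane's inequality \cite{Kah} states that, for convex $F$ of polynomial growth,
\begin{equation}\label{kahane}
\E F(\mathfrak m(A\times S))\leq\E F(\xi\,\mathfrak m'(A\times S)),
\end{equation}
where $\xi$ is an independent lognormal variable with mean $1$ and $\operatorname{Var}\ln\xi=\delta$. We also need a version for functionals that are not convex.

\begin{lemma}\label{lem:comp}
Suppose that $|\operatorname{Cov}Y-\operatorname{Cov}Y'|\leq\delta$ on $A\times S$, and let $q>0$, $p\geq1$. Replacing $Y$ by $Y'$ changes the expectation of each of the following quantities by a factor in $[e^{-C\delta},e^{C\delta}]$, where $C=C(N,p,q)$:
\begin{enumerate}
\item[(a)] $f\big(\int_{A\times S}\Pi_v\,d\mathfrak m\big)$, where $f(M)=(\tr M)^q$ or $f(M)=(\tr M^2)^{q/2}$;
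\item[(b)] $\big(\int_S\big(\int_Ae^{Y(x,v)-\frac12\E[Y(x,v)^2]}dx\big)^p\pi(dv)\big)^{q/p}$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] if $A_1,A_2$ are disjoint bounded Borel sets and $|\E[Y(x,v)Y(y,w)]|\leq\delta$ for all $x\in A_1$, $y\in A_2$ and $v,w\in S$, then for $a,\alpha>0$,
$$\E[\mathfrak m(A_1\times S)^a\,\mathfrak m(A_2\times S)^\alpha]\leq e^{a\alpha\delta}\,\E[\mathfrak m(A_1\times S)^a]\,\E[\mathfrak m(A_2\times S)^\alpha].$$
\end{enumerate}
\end{lemma}

\begin{proof}
The supremum of a continuous Gaussian field on a compact set has all exponential moments. So it suffices to treat Riemann sums. The functional is then a smooth positive function $F(z)$ of finitely many variables $z_i=e^{Y_i-\frac12\E[Y_i^2]}$, with weights $\omega_i>0$.

Take $Y$ and $Y'$ independent, with covariance matrices $\Sigma$ and $\Sigma'$. Let $\chi(t)$ be the expectation of $F$ for the field $\sqrt t\,Y+\sqrt{1-t}\,Y'$. Gaussian integration by parts gives
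$$\chi'(t)=\frac12\sum_{i,j}(\Sigma_{ij}-\Sigma'_{ij})\,\E[z_iz_j\,\partial_{ij}F].$$
For (a) and (b), it is enough to check that $\sum_{i,j}z_iz_j|\partial_{ij}F|\leq CF$, since then $|\chi'|\leq C\delta\chi$.

In (a), write $M=\sum_i\omega_iz_i\Pi_{v_i}$. The function $f$ is smooth, positive and homogeneous of degree $q$ on the nonzero nonnegative matrices. Hence $|\partial_{ij}F|\leq C\omega_i\omega_j(\tr M)^{q-2}$, and $(\tr M)^q\leq CF$.

In (b), the indices are $i=(x,v)$ and $\omega_i=\omega_x\omega_v$. Put $\mathcal Z_v=\sum_x\omega_xz_{x,v}$ and $\varpi_i=\omega_iz_i\mathcal Z_v^{p-1}/\sum_w\omega_w\mathcal Z_w^p$, so that $\sum_i\varpi_i=1$. For $j=(y,w)$,
$$z_iz_j\,\partial_{ij}F=q(q-p)F\,\varpi_i\varpi_j+q(p-1)F\,\1_{\{v=w\}}\,\varpi_i\,\omega_yz_j/\mathcal Z_v .$$
The absolute values add up to at most $q(|q-p|+p-1)F$.

In (c), let $Y'$ consist of independent copies of $Y$ above $A_1$ and above $A_2$. Only pairs with one index above each set contribute to $\chi'$. For $i$ above $A_1$ and $j$ above $A_2$, the terms $z_iz_j\partial_{ij}F$ are positive and add up to $a\alpha F$. Hence $|\chi'|\leq a\alpha\delta\chi$.
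\end{proof}

\subsection{Random walks below a barrier}

Let $(V_j)$ be a centered Gaussian random walk with $V_0=0$. We use two standard estimates \cite[Section 2]{AS}. The first is $\P(\max_{i\leq j}V_i\leq0)\leq C(1+j)^{-1/2}$. The second is that, for $a,y\geq0$,
\begin{equation}\label{ballot}
\P\Big(\max_{i\leq j}V_i\leq a,\ V_j\geq a-y\Big)\leq\frac{C(1+a)(1+y)^2}{(1+j)^{3/2}} .
\end{equation}

\begin{lemma}\label{lem:ballot}
Fix $m>0$. For all $y\geq0$ and $j\geq0$,
$$\P\big(V_i\leq y+m\ln(1+i)\text{ for all }i\leq j\big)\leq C(1+y)^2(1+j)^{-1/2}.$$
\end{lemma}

\begin{proof}
Decompose according to the time $r\leq j$ at which the maximum is reached. The reversed walk $(V_{r-i}-V_r)_{i\leq r}$ stays nonpositive and ends above $-y-m\ln(1+r)$. The independent walk $(V_{r+i}-V_r)_{i\leq j-r}$ stays nonpositive. So the probability is at most
$$C\sum_{r=0}^j\frac{(1+y+m\ln(1+r))^2}{(1+r)^{3/2}(1+j-r)^{1/2}},$$
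and splitting the sum at $j/2$ gives the result.
\end{proof}

\end{document}
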